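\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
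\newcommand{\op}{\mathrm{op}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\title[Reconstruction from outer derivations]
{Reconstruction of Leavitt path algebras from outer derivations:\\
locality, vacuum modules and flip conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We recover a purely infinite simple Leavitt path algebra of a finite
graph from the graded Lie algebra of its outer derivations. Over a
field of characteristic zero, two of these graded Lie algebras are
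isomorphic if and only if the edge shifts are flip conjugate.
Equivalently, the Leavitt path algebras are graded Morita equivalent
after possibly reversing one graph. In particular, the graded Lie
algebra $\HH^1$ determines the Morita class of the algebra. The
isomorphism is not assumed to respect a diagonal, an involution or a
filtration. An arithmetic argument integrates locally nilpotent outer
derivations of degree zero, and this implies that the bracket
remembers path length up to an additive constant. A comparison of
vacuum modules then reconstructs the associative algebra of local
operators together with its shift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A smooth manifold can be recovered from its Lie algebra of compactly
supported vector fields \cite{SP}. For an associative algebra $L$, the
analogue of that Lie algebra is $\HH^1(L)=\Der(L)/\ad(L)$, and one may
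ask how much of $L$ it retains. The commutative methods are not
available when $L$ is central simple. The space $\HH^1(L)$ is not an
$L$-module, and $L$ has no proper ideals that could serve as points.

Our starting point is Lopatkin's description of
$\fg(E)=\HH^1(L_k(E))$ for the Leavitt path algebra of a finite graph
$E$ \cite{Lop}, which continues \cite{Lop19}. It provides an integral
basis and a formula for the bracket. The standard grading of $L_k(E)$
makes $\fg(E)$ a $\ZZ$-graded Lie algebra, and
\cite[Theorem~C]{Lop} shows that $\dim\fg(E)_0$ detects whether the
Gelfand--Kirillov dimension of $L_k(E)$ is at most two. For a purely
infinite simple algebra $\fg(E)_0$ always has dimension $\aleph_0$.
We determine exactly what information the graded bracket contains in
that case.

Up to deletion of sources, the finite graphs with purely infinite
simple Leavitt path algebra are the strongly connected graphs, with at
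least one edge, that are not cycles. Deleting sources changes neither
$\fg(E)$ nor the graded Morita class. Write $X_E$ for the two-sided
edge shift and $E^\op$ for the graph with all edges reversed. Thus
$X_{E^\op}$ is conjugate to the inverse of $X_E$.

\begin{maintheorem}[Reconstruction]\label{thm:A}
Let $k$ be a field of characteristic zero. Let $E$ and $F$ be finite
strongly connected graphs, each having an edge and neither being a
cycle. The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH^1(L_k(E))$ and $\HH^1(L_k(F))$ are isomorphic as graded Lie
algebras;
\item $X_E$ is conjugate to $X_F$ or to $X_{F^\op}$;
\item $L_k(E)$ is graded Morita equivalent to $L_k(F)$ or to
$L_k(F^\op)$.
\end{enumerate}
\end{maintheorem}

The reversed graph cannot be omitted; see Example~\ref{ex:flip}.
The ambiguity disappears for ungraded Morita equivalence.

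\begin{maincorollary}\label{cor:B}
Let $E$ and $F$ be finite graphs whose Leavitt path algebras over a
field $k$ of characteristic zero are purely infinite simple. If
$\fg(E)\simeq\fg(F)$ as graded Lie algebras, then $L_k(E)$ and
$L_k(F)$ are Morita equivalent, and the adjacency matrices satisfy
$\det(I-tA_E)=\det(I-tA_F)$.
\end{maincorollary}

The Lie algebra $\fg(E)$ is spanned by symbols $(\alpha|\beta)$, which
act by substituting the path $\alpha$ for the path $\beta$. We call
$|\beta|$ the input length. The component $\fg(E)_0$ consists of the
translation-invariant sums of elements of an associative algebra
$\cA(E)$ of local operators on $X_E$. Neither the input length nor the
product of $\cA(E)$ is part of the Lie structure. The main work is to
recover both.

\begin{maintheorem}[Locality]\label{thm:C}
Let $k$ be algebraically closed of characteristic zero, and let $E,F$
be primitive graphs with more than one edge. Suppose that
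$\Phi:\fg(E)\to\fg(F)$ is an isomorphism of graded Lie algebras.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\Phi$ changes input length by a bounded amount.
\item After replacing $F$ by $F^\op$ if necessary, there is an algebra
isomorphism $\cA(E)\to\cA(F)$ that commutes with the shifts and moves
supports by a bounded distance.
\end{enumerate}
\end{maintheorem}

Part (a) rests on an integrability statement. If a class of degree
zero is locally nilpotent in the adjoint representation, then it is
locally nilpotent on $\cA(E)$. Its $n$th power is divisible by nearly
$n!$, whereas in one dimension that power is much smaller than $n!$.
For part (b), we realize both algebras on the space of finite
perturbations of one periodic path. A defect placed far away then
serves to measure position.

\subsection{Relation to earlier work}

For one-vertex graphs, closely related Lie algebras of substitutions
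were introduced by Lee and Rajeev \cite{LR}, who also observed the
connection with spin chains. The graded vector space $\HH_0(L_k(E))$
was computed by Ara and Corti\~nas \cite{AC}. It records the numbers of
periodic orbits, and we use it as an auxiliary module.

Conjugacy of edge shifts was first recovered from graded algebras
together with their diagonals; see \cite{CR}. Bilich and Dor-On
recently removed the diagonal. They proved that, over any field, the
Leavitt path algebras of two finite essential matrices are graded
Morita equivalent if and only if the matrices are strong shift
equivalent \cite[Theorem~A]{BD}. By Williams' theorem \cite{Wil}, this
means that the edge shifts are conjugate. The equivalence of (ii) and
(iii) is therefore due to these authors, and we use it in the last
step. Our contribution is their equivalence with (i), where no
associative algebra is given. In contrast, graded $K$-theory does not
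determine the graded Morita class \cite{BD,KR}.

Several tools are borrowed. The counting estimate in
Proposition~\ref{prop:nil} is the one behind Araki's analyticity
theorem for spin chains \cite{Araki}. Playing divisibility at almost
all primes against an archimedean bound is familiar from work on
$p$-curvature, such as \cite{CC}. The module in
Proposition~\ref{prop:vac} is an algebraic form of the GNS
construction. The use of commutants of half-line algebras in
Section~\ref{sec:local} is in the spirit of the index theory of
quantum cellular automata \cite{GNVW}.

Sections~\ref{sec:symbols} and~\ref{sec:leading} set up the calculus
of symbols. Sections~\ref{sec:finite} and~\ref{sec:filtration} prove
Theorem~\ref{thm:C}(a). Sections~\ref{sec:vacuum}
to~\ref{sec:local} prove Theorem~\ref{thm:C}(b) and produce the graded
Morita equivalence. Section~\ref{sec:end} completes the proofs and
discusses the hypotheses.

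\section{Substitution symbols and local operators}\label{sec:symbols}

Until Section~\ref{sec:end}, the field $k$ is algebraically closed of
characteristic zero, unless other coefficients are specified. Graphs
are finite, have more than one edge, and are \emph{primitive}: some
power of the adjacency matrix is strictly positive. The letter $C$
denotes constants that may change from line to line. The word
\emph{degree} refers to the standard grading. Eigenvalues of other
derivations are \emph{weights}, and the weights of a vector are those
of its nonzero homogeneous components.

\subsection{Symbols and their bracket}

The algebra $L=L_k(E)$ is generated by orthogonal idempotents $v$,
edges $e=s(e)er(e)$ of degree $1$, and ghost edges $e^*=r(e)e^*s(e)$ of
degree $-1$. The relations are $e^*f=\delta_{e,f}r(e)$ and
$v=\sum_{s(e)=v}ee^*$. Under our hypotheses $L$ is simple. Put
\[
\phi(z)=\sum_e eze^*,\qquad
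L_{d,n}=\operatorname{span}\{\alpha\beta^*:|\beta|=n,\ |\alpha|=n+d\}.
\]
Then $L_{d,n}L_{d',n}\subseteq L_{d+d',n}$ for $d,d'\ge0$.

We use \cite[Proposition~3.2, Corollary~5.4, Proposition~6.1]{Lop}.
The derivations that vanish on vertices are the operators $D_z$, for
$z\in\bigoplus_vvLv$, with $D_z(e)=ze$ and $D_z(e^*)=-e^*z$. Moreover,
\begin{equation}\label{eq:param}
\fg=\Bigl(\bigoplus_vvLv\Bigr)\Big/\operatorname{im}(1-\phi),\qquad
[D_z,D_{z'}]=D_{D_z(z')-D_{z'}(z)+z'z-zz'}.
\end{equation}
For parallel paths $\alpha,\beta$ of positive length, the
\emph{symbol} $(\alpha|\beta)$ is the class of $D_{\alpha\beta^*}$. It
has \emph{output} $\alpha$, \emph{input} $\beta$, and degree
$|\alpha|-|\beta|$. By \eqref{eq:param}, the symbols span $\fg$ with
defining relations
\begin{equation}\label{eq:pad}
(\alpha|\beta)=\sum_e(\alpha e|\beta e)=\sum_e(e\alpha|e\beta).
\end{equation}
The two sums are called \emph{paddings}. A symbol is \emph{reduced} if
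its two paths have different first edges and different last edges.

An \emph{overlap} of two paths is a path covered by one occurrence of
each, where the occurrences share at least one edge. It is
\emph{trivial} if the occurrences coincide. For $y=(\alpha|\beta)$ and
$y'=(\alpha'|\beta')$, each overlap $w_1\beta w_2=w_3\alpha'w_4$ of
$\beta$ with $\alpha'$ gives a symbol $(w_1\alpha w_2|w_3\beta'w_4)$.
Let $y\circ y'$ be their sum. Expanding \eqref{eq:param} gives
\begin{equation}\label{eq:bracket}
[y,y']=y\circ y'-y'\circ y.
\end{equation}
Indeed, $D_z(z')-D_{z'}(z)$ lists every overlap, and lists twice those
in which both paths start together. The term $z'z-zz'$ removes the
repetition.

\begin{proposition}\label{prop:reverse}
Reversing all paths gives an isomorphism $\fg(E)\simeq\fg(E^\op)$ of
graded Lie algebras.
\end{proposition}
\begin{proof}
Both \eqref{eq:pad} and \eqref{eq:bracket} are invariant under
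reversal.
\end{proof}

The rule $D^\sharp(a)=D(a^*)^*$ induces a degree-reversing
automorphism of $\fg$, with $(\alpha|\beta)^\sharp=-(\beta|\alpha)$.

Let $\fg^{\le n}$ be spanned by the symbols whose input has length at
most $n$. The \emph{input length} of $y\ne0$ is the least $n$ with
$y\in\fg^{\le n}$. An overlap in $j$ edges produces an input of length
$|\beta|+|\beta'|-j$, so
$[\fg^{\le n},\fg^{\le n'}]\subseteq\fg^{\le n+n'}$.

Let $\cS_{d,n}$ be the space of formal combinations of symbols of
degree $d$ with input of length $n$. By
\cite[Theorem~8.1 and Corollary~8.13]{Lop}, the Lie algebra $\fg$ over
any commutative ring is obtained by base change from a free
$\ZZ$-module with a basis of symbols. The reductions to that basis
never lengthen a symbol. For $n,n+d\ge2$, the basis gives
\begin{equation}\label{eq:top}
\fg_d^{\le n}/\fg_d^{\le n-1}=\cS_{d,n}/\text{paddings}.
\end{equation}
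In particular, the reduced symbols with both lengths at least two are
linearly independent.

\subsection{Diagonal classes, closed paths and markers}

Let $\fh$ be the $\QQ$-span of the symbols $(w|w)$, and let
$\fh^{\le\ell}$ be spanned by those with $|w|\le\ell$. These are
abelian, and they contain the Euler class $\cE=\sum_e(e|e)$. A symbol
$(w_1\alpha w_2|w_1\beta w_2)$ with $|w_1|,|w_2|\ge\ell$ is an
eigenvector of $\fh^{\le\ell}$. Its $(w|w)$-weight is the number of
occurrences of $w$ in the output minus the number in the input. Hence
every $\xi\in\fh^{\le\ell}$ is ad-diagonalizable, and
\begin{equation}\label{eq:diagspread}
(\ad\xi)^j\fg^{\le n}\subseteq\fg^{\le n+2\ell}\qquad(j\ge0).
\end{equation}

The Lie algebra $\fg$ acts on $H=L/[L,L]$. By \cite[Theorem~4.4]{AC},
for $n>0$ the component $H_n$ has a basis of closed paths of length
$n$ up to rotation. The component $H_{-n}$ is spanned by their ghosts,
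and $H_0$ by the vertices. On a closed path longer than $\beta$, the
symbol $(\alpha|\beta)$ acts by substituting $\alpha$ for each
occurrence of $\beta$ in turn. The class $(w|w)$ multiplies any closed
path $c$ by the number of occurrences of $w$ per period in $c^\infty$,
and its ghost by the negative of that number. We write $\xi\ge0$ if
$\xi\in\fh$ has nonnegative weights on $H_n$ for all $n>0$. Its weights
on $H_n$ are then nonpositive for $n\le0$.

Fix a vertex $v_0$. The closed paths at $v_0$ form a free monoid on
the first-return paths. Choose two distinct first-return paths
$\mathsf a,\mathsf b$. For integers $N,M\ge2$, the \emph{markers} are
\[
\nu_i=\mathsf a^N\mathsf b^i\mathsf a\mathsf b^{M-i}\qquad(0<i<M).
\]
They all have the same length. If $N>|\alpha|$, then no power of
$\alpha$ contains a marker.

\begin{lemma}\label{lem:markers}
\begin{enumerate}[label=\textup{(\alph*)}]
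\item Markers have only trivial overlaps. If $\alpha,\beta$ are closed
paths at $v_0$ containing no marker and $i\notin\{j,j'\}$, then
$\nu_i\alpha\nu_j$ and $\nu_i\beta\nu_{j'}$ have only trivial overlaps.
\item Let $w\ne w'$ be closed paths at $v_0$ of equal length, having
only trivial overlaps with themselves and with each other. Then
$(w|w')$, $(w'|w)$ and $(w|w)-(w'|w')$ form an $\slie_2$-triple, and
the first two are ad-locally nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Overlaps of closed paths at $v_0$ respect the factorization into
first-return paths. A marker ends in $\mathsf b$ and contains
$\mathsf a^N$ only at its beginning, which proves the first assertion.
It follows that the only markers in $\nu_i\alpha\nu_j$ are the two
displayed ones, and the second assertion follows.

The relations in (b) come from \eqref{eq:bracket}. For $z=ww'^*$ we
have $z^2=0=D_z(z)$, so $D_z^2$ kills the generators of $L$. Thus $D_z$
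is locally nilpotent on $L$. Since $L$ is finitely generated, it is
also locally nilpotent on $\Der(L)$.
\end{proof}

\subsection{Local operators}

Place the vertices of a point of $X_E$ at the integers. For $m\le n$,
let $\cA_{[m,n]}$ be spanned by the operators $e_{\alpha\beta}$ on the
vector space with basis $X_E$, where $\alpha,\beta$ are parallel paths
of length $n-m$. Such an operator replaces $\beta$ on $[m,n]$ by
$\alpha$, and kills the points that do not contain $\beta$ there. Put
$\cA=\cA(E)=\bigcup\cA_{[m,n]}$, and define $\cA_{\le n}$ and
$\cA_{\ge n}$ in the evident way. These two subalgebras commute. We
write $\langle x|a|x'\rangle$ for matrix coefficients and $\sigma$ for
the shift to the right.

We identify $\cA_{\ge0}$ with $\bigoplus_vvL_0v$, so that $\sigma$
becomes $\phi$. By \eqref{eq:param}, $\fg_0=\cA/(\sigma-1)\cA$. We
write $\bar a$ for the class of $a$ and call $a$ a \emph{density} of
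$\bar a$. The Lie algebra $\fg_0$ acts on $\cA$ by the derivations
\[
\bar a\cdot b=\sum_{n\in\ZZ}[\sigma^na,b],\qquad\text{and}\qquad
[\bar a,\bar b]=\overline{\bar a\cdot b}.
\]
For $z\in\cA_{[0,r]}$, the derivation $D_z$ agrees with $\bar z$ on
$\cA_{\ge r}$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebras $\cA$, $L_0$ and $vL_0v$ are central simple. For
some $r$, each $\cA_{\ge n}$ is generated by the $\cA_{[m,m+r]}$ with
$m\ge n$.
\item If $n,n+d\ge0$, then $L_{d,n}$ is the set of $z\in L_d$ such that
$z\phi^n(a)=\phi^{n+d}(a)z$ for all $a\in\cA_{\ge0}$.
\item On a simple $\cA$-module with endomorphism ring $k$, every linear
operator commuting with $\cA_{\le m}$ and $\cA_{\ge n}$, where $m\le n$,
belongs to $\cA_{[m,n]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebras in (a) are unions of products of matrix algebras, and
primitivity makes every block meet every sufficiently late block. To
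change a long path into a parallel one, join an initial part of the
new path to a final part of the old one by a connecting path of fixed
length, and move the junction one step at a time. This proves (a).

For (b), if $z$ satisfies the relation, $|\alpha|=n+d$ and
$|\beta|=n$, then $\alpha^*z\beta$ commutes with $\cA_{\ge0}$. By (a)
it is a multiple of a vertex. Hence
$z=\sum\alpha(\alpha^*z\beta)\beta^*\in L_{d,n}$. The converse is
immediate.

For (c), the operator commutes with each idempotent $P$ that prescribes
the vertices at $m$ and $n$. The corner $P\cA P$ is the tensor product
of the matrix algebra $P\cA_{[m,n]}$ and $P\cA_{\le m}\cA_{\ge n}$. It
acts on the image of $P$ with commutant $k$. Hence the commutant of the
second factor is the first.
\end{proof}

\section{Leading terms}\label{sec:leading}

The terms of greatest input length in a bracket come from overlaps in
one edge. For edges $e',f'$ with a common source, and edges $e'',f''$
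with a common range, define linear maps on pairs of paths by
\begin{align*}
\mathsf R_{e'f'}(\alpha e,\beta f)
 &=\delta_{f,e'}(\alpha e,\beta f')-\delta_{e,f'}(\alpha e',\beta f),\\
\mathsf L_{e''f''}(e\alpha,f\beta)
 &=\delta_{e,f''}(e''\alpha,f\beta)-\delta_{f,e''}(e\alpha,f''\beta).
\end{align*}
Suppose that all paths involved have length at least two. The top part
of $[y,(e'\gamma|f'\gamma')]$ is $\mathsf R_{e'f'}(y)$ followed by
$(\gamma,\gamma')$, plus terms in which $y$ is on the right. Likewise,
the terms of $[(\gamma e''|\gamma'f''),y]$ with $y$ on the right are
$(\gamma,\gamma')$ followed by $\mathsf L_{e''f''}(y)$.

\begin{lemma}\label{lem:ends}
Over any field, an element of $\cS_{d,n}$, with $n,n+d\ge2$, is a
combination of paddings if and only if every
$\mathsf L_{e''f''}\mathsf R_{e'f'}$ kills it.
\end{lemma}
\begin{proof}
Fix the interior edges of both paths. The corresponding summand of
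$\cS_{d,n}$ is the tensor product of a space of pairs of first edges
and a space of pairs of last edges. The maps $\mathsf L$ and
$\mathsf R$ act on the respective factors and kill paddings. It
suffices, by symmetry, to find the joint kernel of the $\mathsf R$. If
$\sum c_{ef}(e,f)$ is killed by every $\mathsf R_{ff}$, then $c_{ef}=0$
for $e\ne f$. Applying $\mathsf R_{e'f'}$ now gives
$c_{e'e'}=c_{f'f'}$. So the element is a multiple of a padding.
\end{proof}

\begin{proposition}\label{prop:test}
There is a finite set $\Sigma$ of symbols with the following property.
Over every field of characteristic zero or of sufficiently large
characteristic, no nonzero element of $\fg_0$ commutes with $\Sigma$.
\end{proposition}
\begin{proof}
Let $y\in\fg_0$ have input length $n\ge2$. By Lemma~\ref{lem:ends},
some pair $(\alpha_0,\beta_0)$ occurs in the image of its top part
under some $\mathsf L_{e''f''}\mathsf R_{e'f'}$. Consider a symbol
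$c=(e'\gamma|f'\gamma')$, where $\gamma,\gamma'$ have a fixed large
length and different last edges. Apply $\mathsf L_{e''f''}$ to the top
part of $[y,c]$ and take the coefficient of
$(\alpha_0\gamma,\beta_0\gamma')$. This functional kills paddings, and
it is nonzero on the sum of the terms with $c$ on the right.

Let $\gamma^-$ be $\gamma$ without its last edge, and let $\alpha_0^+$
be $\alpha_0$ without its first edge. A term with $c$ on the left can
contribute only if $\gamma^-$ is a prefix of $\alpha_0^+\gamma$. Since
$|\alpha_0^+|\ge1$, this condition determines $\gamma^-$ edge by edge.
By primitivity we can choose a different $\gamma^-$. Then $[y,c]\ne0$
by \eqref{eq:top}, and $c$ has bounded length.

It remains to treat $y=\sum c_{fe}(f|e)\in\fg_0^{\le1}$. Suppose that
the characteristic is zero and that $y$ commutes with all symbols.
Bracketing with a reduced symbol that has $e$ in the interior of its
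output shows that $c_{fe}=0$ for $f\ne e$. Next, the sums of the
$c_{ee}$ along the two paths of any reduced symbol are equal. Inserting
a closed path into one of them shows that the sum along each closed
path is zero. Thus $c_{ee}=t_{s(e)}-t_{r(e)}$ for some scalars $t_v$,
and $y=0$. Since $\fg_0^{\le1}$ has finite rank over $\ZZ$, finitely
many symbols suffice. The same symbols work modulo all large primes.
\end{proof}

The next result repeats the leading term of a given element
periodically, using brackets with short symbols.

\begin{proposition}[Gluing]\label{prop:glue}
Let $y\in\fg_d$ have input length $n$, with $n,n+d\ge2$. There are
closed paths $\alpha,\beta$ at $v_0$, with $|\beta|\ge n$, having the
following property. Fix markers $\nu_1,\dots,\nu_8$ with $N$
sufficiently large, and put $w=\nu_1\alpha^i\nu_2$ and
$u=\nu_1\beta^i\nu_3$. For all $i,j\ge1$ there is an iterated bracket
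$y_{ij}$ of
\begin{enumerate}
\item $ij$ copies of $y$;
\item fewer than $ij$ symbols from a finite set depending only on the
graph;
\item $j+1$ symbols from a finite set independent of $i$ and $j$,
\end{enumerate}
such that the closed path $\rho_1w^j\rho_2\zeta$ has a nonzero
coefficient in $y_{ij}(\rho_3u^j\rho_4\zeta)\in H$. Here the paths
$\rho_1,\dots,\rho_4$ are independent of $i,j$, and $\zeta$ can be
chosen arbitrarily long.
\end{proposition}
\begin{proof}
Choose $e',f',e'',f''$ and $(\alpha_0,\beta_0)$ as in the preceding
proof, and let $\kappa\ne0$ be the coefficient of that pair. Choose
shortest paths $\pi_1,\dots,\pi_4$ making $\alpha=\pi_1\alpha_0\pi_2$
and $\beta=\pi_3\beta_0\pi_4$ closed at $v_0$. For closed paths
$\omega,\omega'$ at $v_0$, put
\[
c(\omega,\omega')=(e'\pi_2\omega\pi_1e''\,|\,f'\pi_4\omega'\pi_3f'').
\]
Choose short paths $\rho_0,\rho_3$ ending at $v_0$, with a common
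source and different first edges. Choose short paths $\rho_2,\rho_4$
starting at $v_0$, with a common range and different last edges. We
take $N$ larger than the lengths of all these paths, and put
$\rho_1=\rho_0\nu_4$.

Start with $c_0=(\rho_1\nu_1\pi_1e''|\rho_3\nu_1\pi_3f'')$ and bracket
alternately with $y$ and with a connecting symbol, using $y$ exactly
$ij$ times. The connecting symbol is $c(v_0,v_0)$, except that every
$i$th one is $c(\nu_2\nu_1,\nu_3\nu_1)$ and the last one is
$(e'\pi_2\nu_2\rho_2|f'\pi_4\nu_3\rho_4)$. Call the result $y_{ij}$,
and consider the reduced symbol
\[
(P|P')=(\rho_1w^j\rho_2\,|\,\rho_3u^j\rho_4).
\]
Every term in the expansion of $y_{ij}$ has input of length at most
$|P'|$. Equality requires that every factor be attached at an end by an
overlap in one edge. The marker $\nu_4$ lies in the interior of the
output of $c_0$ and occurs only once in $P$. A term equal to $(P|P')$
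must therefore have all later factors attached on the right. So the
coefficient of $(P|P')$ is $\kappa^{ij}$.

Choose $\zeta$ containing $\nu_7$ and $\nu_8$ once each, at distance
greater than $|P'|$ from each other. A substitution with input of
length at most $|P'|$ leaves one of these markers in $P'\zeta$
untouched. If the result is $P\zeta$ up to rotation, then this marker
aligns the two closed paths. Since $(P|P')$ is reduced, the replaced
subpath must contain all of $P'$. Hence the substitution is $(P|P')$
itself, and the required coefficient is $\kappa^{ij}$.
\end{proof}

\begin{corollary}\label{cor:faithful}
The elements of $\fg_0$ that kill $H_n$ for all large $n$ form a
finite-dimensional space.
\end{corollary}
\begin{proof}
The elements of $\fg$ with this property form an ideal. By
Proposition~\ref{prop:glue}, its component of degree zero lies in
$\fg_0^{\le1}$.
\end{proof}

\section{Locally finite outer derivations}\label{sec:finite}

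\begin{proposition}[Integrability]\label{prop:nil}
If $y\in\fg_0$ is ad-locally nilpotent on $\fg$, then it is locally
nilpotent on $\cA$.
\end{proposition}
\begin{proof}
Choose a density $z\in\cA_{[0,r]}$ of $y$. Its coefficients lie in a
finite extension $K$ of a field $\QQ(t_1,\dots,t_m)$. Embed $K$ in a
matrix algebra over that field by the regular representation. Let
$R\subseteq K$ be the ring of elements whose entries lie in
$\ZZ[t_1,\dots,t_m]$. The sum of the absolute values of all integer
coefficients is a submultiplicative norm on $R$. A nonzero element
divisible by a positive integer $D$ has norm at least $D$. After
rescaling $y$, we may assume that $z$ is defined over $R$. On the local
operators over $R$, use the submultiplicative norm
\[
\|b\|=\sup_{x'}\sum_x\|\langle x|b|x'\rangle\|.
\]
Fix a matrix unit $b$ supported in an interval of length $\ell\ge r$.

\emph{Divisibility.}
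For every large prime $p$, the operator $(\ad y)^p$ kills the set
$\Sigma$ of Proposition~\ref{prop:test}. Modulo $p$, the operator
$D_z^p$ is a derivation of degree zero whose class commutes with
$\Sigma$. That proposition, extended from $\mathbb F_p$ to $R/pR$,
shows that $D_z^p$ is inner modulo $p$. It therefore vanishes on all
local operators sufficiently far to the right. By translation
invariance, $y^p$ acts as zero on the local operators modulo $p$. Hence
$y^n\cdot b$ is divisible by
\[
\prod_{p\ge p_0}p^{\lfloor n/p\rfloor}\ \ge\ n!/C^n.
\]
The inequality holds because the exponent of $p$ in $n!$ exceeds
$\lfloor n/p\rfloor$ by at most $n/(p(p-1))$, and
$\sum_p\log p/(p(p-1))$ converges.

\emph{Size.}
The element $y^n\cdot b$ is a sum of nested commutators of $b$ with $n$
translates of $z$. In a nonzero term, the support of each translate
meets the union of the preceding supports. If that union has length
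$\ell'$, then at most $\ell'$ translates lie inside it. At most $2r$
translates enlarge it, each by at most $r$. The number $N_n$ of terms
thus satisfies
\[
N_n\le\sum_{j=0}^n\binom nj(2r)^j(\ell+rj)^{n-j},\qquad
\sum_nN_n\frac{t^n}{n!}\le\sum_j\frac{(2rt)^j}{j!}e^{t(\ell+rj)}<\infty
\]
for every $t>0$. Since $\|y^n\cdot b\|\le(2\|z\|)^nN_n\|b\|$, we obtain
$(\|y^n\cdot b\|/n!)^{1/n}\to0$. Together with the divisibility, this
forces $y^n\cdot b=0$ for large $n$.
\end{proof}

An $\slie_2$-module on which both root vectors are locally nilpotent is
a sum of finite-dimensional modules. So the semisimple member of an
$\slie_2$-triple in $\fg_0$ acts locally finitely on $\cA$ whenever the
other two members are ad-locally nilpotent. We next pass from $\cA$ to
$L$.

\begin{lemma}\label{lem:grading}
Let $\xi\in\fg_0$ act locally finitely on $\cA$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $z\in\cA_{\ge0}$ be a density of $\xi$. There are
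finite-dimensional $D_z$-stable subspaces $A\subseteq L_0$,
$V\subseteq L_1$ and $V'\subseteq L_{-1}$ containing the vertices, edges
and ghost edges, respectively. Moreover, $A$ is an algebra, $V$ and
$V'$ are $A$-bimodules, and $V'V\subseteq A$.
\item Suppose also that $\ad\xi$ is diagonalizable with rational
eigenvalues. Then $\xi$ has a representative $\delta=D_z$ of degree
zero that is diagonalizable on $L$ with rational eigenvalues. If $\xi'$
satisfies the same hypotheses and commutes with $\xi$, then its
representative can be chosen to commute with $\delta$.
\item For such a $\delta$ there is a constant $C$ with the following
property. For every $z'\in\bigoplus_vvLv$, each $\xi$-weight of
$[D_{z'}]$ is within $C$ of a $\delta$-weight of $z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cN$ be the algebra generated by all $\xi^j\cdot\cA_{\ge n}$. By
Lemma~\ref{lem:local}(a), for large $n$ it lies in a half-line algebra
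on which $D_z$ agrees with $\xi$. It is stable under $D_z$ and $\phi$,
and these commute on it. Let $A$ be the commutant of $\cN$ in $L_0$,
and put
\begin{equation}\label{eq:VV}
\begin{split}
V&=\{x\in L_1:xa=\phi(a)x\text{ for all }a\in\cN\},\\
V'&=\{x\in L_{-1}:x\phi(a)=ax\text{ for all }a\in\cN\}.
\end{split}
\end{equation}
These spaces are finite-dimensional by Lemma~\ref{lem:local}(b).
Differentiating the defining equations shows that they are
$D_z$-stable. The other claims in (a) are immediate.

By (a), $D_z$ is locally finite on $L$. Choose a $\QQ$-linear
retraction $\rho:k\to\QQ$, and let $\delta$ act as $\rho(\lambda)$ on
the generalized $\lambda$-eigenspace of $D_z$. This is a derivation of
degree zero that vanishes on vertices. Since $L$ is finitely generated,
$\ad\delta$ is obtained from $\ad D_z$ by the same rule. Thus
$[\delta]$ and $\xi$ have the same adjoint action on $\fg$, and they
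are equal by Proposition~\ref{prop:test}. For $\xi'$, start from the
component of $\delta$-weight zero of any representative, and apply the
same construction. This proves (b).

For (c), choose finitely many $\delta$-homogeneous generators of $L$.
The value of $D_{z'}$ on each of them is a sum of elements $az'b$, with
$a,b$ in a finite set independent of $z'$.
\end{proof}

\section{Graded isomorphisms preserve input length}
\label{sec:filtration}

From now until Section~\ref{sec:end}, fix a graded isomorphism
$\Phi:\fg(E)\to\fg(F)$, and use it to identify the two Lie algebras.
Put $\cA=\cA(E)$ and $\cB=\cA(F)$. The two Euler classes coincide by
Proposition~\ref{prop:test}. Every result of this section also holds
with $E$ and $F$ exchanged.

\begin{lemma}[Positivity]\label{lem:positive}
Let $\xi\in\fh(F)$ satisfy $\xi\ge0$. Suppose that it is represented on
$L(E)$ by a derivation $\delta$ as in
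Lemma~\textup{\ref{lem:grading}(b)}. For each $c$, the $\delta$-weights
on $\sum_{d\ge0}L(E)_{d,c}$ are bounded below. If also $\cE-\xi\ge0$,
then the $\xi$-weights on $\fg(E)^{\le m}$ are at least $-m-C$, with
$C$ independent of $m$.
\end{lemma}
\begin{proof}
For the first claim it suffices to bound the weights of paths. Choose
$c_0$ such that the homogeneous components of the edges lie in
$L(E)_{1,c_0}$. Those of a path of length $d$ then lie in
$L(E)_{d,c_0}$. Suppose that their weights are not bounded below.
Multiply a component of very negative weight on both sides by suitable
paths of bounded length. This gives a nonzero combination $b$ of closed
paths at $v_0$, all of one length $n$ and all ending in $\mathsf b$,
such that every weight of $b$ is at most $-1$. Let $w$ be a path
occurring in $b$, with coefficient $\kappa$.

Take markers with $N>n$ and with $M$ arbitrary. No path occurring in a
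power of $b$ contains a marker. For distinct $j,j'\ge3$, put
\[
u_i=(\nu_1b^i\nu_2|\nu_j),\qquad u_i'=(\nu_{j'}|\nu_1w^i\nu_2),
\]
where the symbol is extended linearly. By Lemma~\ref{lem:markers},
$[u_i',u_i]=\kappa^i(\nu_{j'}|\nu_j)$. By Lemma~\ref{lem:grading}(c),
all weights of $u_i$ are at most $C-i$. The degree of $u_i$ tends to
infinity, and $u_i'$ has the opposite degree.

Now use the module $H$ of the graph $F$. Fix $m>0$ and let $i$ be
large. The space $u_iH_m$ has positive degree and negative weights, so
it is zero. The space $u_i'H_m$ has negative degree and hence
nonpositive weights. So $u_iu_i'H_m$ has negative weights in degree
$m$, and it is also zero. Therefore $(\nu_{j'}|\nu_j)$ kills every
$H_m$ with $m>0$. These symbols are linearly independent, as their
action on the closed paths of $E$ shows. Since $M$ is arbitrary, this
contradicts Corollary~\ref{cor:faithful}.

For the second claim, apply the first to $\cE-\xi$ and to the graded
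isomorphism $\sharp\Phi\sharp$. The representing derivation is
$-(\cE-\delta)^\sharp$, where $\cE$ also denotes the Euler derivation.
The conclusion is that the $\delta$-weights of a ghost path $\beta^*$
are at least $-|\beta|-C$. Now apply Lemma~\ref{lem:grading}(c) to
$\alpha\beta^*$.
\end{proof}

\begin{theorem}\label{thm:length}
There is a constant $C$ such that
$\fg(E)^{\le m}\subseteq\fg(F)^{\le m+C}$ for all $m$.
\end{theorem}
\begin{proof}
Let $0\ne y\in\fg(E)_d^{\le m}$ have input length $n$ with respect to
$F$. If $n\le1$ or $n+d\le1$, then $n\le m$. Otherwise apply
Proposition~\ref{prop:glue} to $F$. In its notation,
\[
y_{ij}\in\fg(E)^{\le ij(m+C_0)+(j+1)C_1},
\]
where $C_0$ depends only on $\Phi$ and $C_1$ is independent of $i,j$.
Put $w'=\nu_1\alpha^i\nu_5$, $u'=\nu_1\beta^i\nu_6$, and
\[
\xi=\tfrac12\Bigl(\cE-|w|\bigl((w|w)-(w'|w')\bigr)
 +|u|\bigl((u|u)-(u'|u')\bigr)\Bigr)\in\fh(F).
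\]
The paths $w,w',u,u'$ have only trivial overlaps. Hence $\xi\ge0$ and
$\cE-\xi\ge0$. Also, $\xi$ is a combination of $\cE$ and the semisimple
members of two commuting triples as in Lemma~\ref{lem:markers}(b).
Local nilpotence in the adjoint representation is preserved by $\Phi$.
By Proposition~\ref{prop:nil}, $\xi$ therefore acts locally finitely on
$\cA$. So Lemmas~\ref{lem:grading} and~\ref{lem:positive} apply.

The weight of $\xi$ is $0$ on the closed path $w^j$ and $j|u|$ on
$u^j$. The nonzero matrix coefficient in Proposition~\ref{prop:glue}
shows that $y_{ij}$ has a weight $-j|u|+O(1)$, with error independent
of $j$. Lemma~\ref{lem:positive} gives
\[
j|u|\le ij(m+C_0)+(j+1)C_1+O(1).
\]
Letting $j\to\infty$ yields $in\le|u|\le i(m+C_0)+C_1$. Letting
$i\to\infty$ yields $n\le m+C_0$.
\end{proof}

This proves Theorem~\ref{thm:C}(a). It also extends local finiteness to
all diagonal classes.

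\begin{corollary}\label{cor:diag}
Every $\xi\in\fh(E)$ acts locally finitely on $\cB$.
\end{corollary}
\begin{proof}
Let $\theta=\exp(t\xi)$, an automorphism of $\cB[[t]]$. By
\eqref{eq:diagspread} and Theorem~\ref{thm:length} in both directions,
the induced map on $\fg_0[[t]]$ increases the input length for $F$ by
at most a constant.

For $a,c\in\cB$ and points $x,x'\in X_F$ differing in finitely many
places, put
\[
f(n)=\langle x|[c,\sigma^n\theta a]|x'\rangle\in k[[t]].
\]
This function has finite support modulo each power of $t$. Let $f_0$ be
the special case in which $a=a_0=e_{\alpha\beta}$ is reduced,
$c=c_0=e_{\alpha\alpha}$, and $x=a_0x'$. Modulo $t$, the function $f_0$
is the indicator of $0$. So it is invertible under convolution.

Fix $a$, and let $c\in\cB_{\ge0}$ be arbitrary. Form the formal sum
\[
G=\sum_n\sigma^n\theta\bigl(\sigma^{-2N}(a_0)\,\sigma^{-N}(a_0)\,a\bigr).
\]
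The corresponding class has a density of length at most $2N+C$. Hence
there is a constant $C'$, independent of $c$, such that
\[
\bigl[\sigma^{i-2N}c_0,\bigl[\sigma^{j-N}c_0,[c,G]\bigr]\bigr]=0
\]
for fixed $i<-C'$, fixed $j$, and all large $N$. By primitivity we can
splice long pieces of the three relevant pairs of points into one
pair. Take the corresponding matrix coefficient modulo a fixed power of
$t$, with $N$ large. It factors over the three distant supports, and we
obtain
\[
\sum_nf_0(n-i)f_0(n-j)f(n)=0\qquad(i<-C',\ j\in\ZZ).
\]
Inverting the convolution in $j$ gives $f_0(n-i)f(n)=0$ for every $n$.
For $n=i$ this says that $f(i)=0$.

Thus $\theta a$ commutes with $\cB_{\ge C'+1}$. The mirror argument
treats the left half-line. Apply Lemma~\ref{lem:local}(c) to the module
spanned by the finite perturbations of one point. It shows that all
$\xi^j\cdot a$ lie in one algebra $\cB_{[-C,C]}$.
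\end{proof}

\section{Vacuum modules}\label{sec:vacuum}

\subsection{The two modules}

Fix a simple cycle $\gamma$ of $E$, of length $p$, and a point
$o=\gamma^\infty\in X_E$. A path is \emph{vacuum} if all its edges lie
on $\gamma$. Put $h=\sum_{e\notin\gamma}(e|e)$. Weights with respect to
$h$ are called \emph{charges}. From now on $\fh$ means $\fh(E)$. By
Corollary~\ref{cor:diag} and Lemma~\ref{lem:grading}, its elements are
diagonalizable on $\cB$.

A \emph{configuration} is a point $x\ne o$ that agrees with $o$ outside
a finite set. Its \emph{core} is the smallest subpath containing all
its non-vacuum edges. A point contains $x$ \emph{with margin} $K$ if it
contains this core with $K$ vacuum edges on each side. Let $\cK_+$ be
spanned by the configurations, and put $\cK=ko\oplus\cK_+$. This is a
simple $\cA$-module with endomorphism ring $k$. The operator
$\tau=\sigma^p$ acts on it. We construct a corresponding module for
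$\cB$.

\begin{proposition}\label{prop:vac}
There is a simple $\cB$-module $\cH=k\Omega\oplus\cH_+$ with
endomorphism ring $k$, graded by charge compatibly with $\cB$, such
that $\Omega$ has charge zero and $\cH_+$ has positive charges. Let
$\omega(b)$ be the coefficient of $\Omega$ in $b\Omega$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega\sigma^q=\omega$ for some $q\ge1$;
\item there is $C$ such that $\omega(bb')=\omega(b)\omega(b')$ for all
$n$, all $b\in\cB_{\le n}$ and all $b'\in\cB_{\ge n+C}$;
\item if $w$ is a non-vacuum path of $E$ and $b$ is an eigenvector of
$(w|w)$ of negative weight, then $b\Omega=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $L=L(F)$. Grade it by charge, and choose $A,V,V'$, as in
Lemma~\ref{lem:grading}. The grading group is cyclic.

\emph{Step 1: a graded semisimple algebra $Q$ with
$A\subseteq Q\subseteq L_0$.}
Choose a semisimple algebra $S=L_{0,n}$ containing $A$, and a
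finite-dimensional graded subalgebra $A_1\subseteq L_0$ containing $S$.
As an $S$-$A_1$-bimodule, $A_1=\bigoplus_jS_j\otimes P_j$, with $S_j$
simple and $P_j$ indecomposable. Split each $S_j$ into indecomposable
$A$-modules $S_{ji}$. The $S_{ji}\otimes P_j$ are then the
indecomposable summands of the graded $A$-$A_1$-bimodule $A_1$.

We use the following facts about finite-dimensional modules over a
finite-dimensional $\ZZ$-graded algebra \cite[Sections~3 and~4]{GG}.
Graded indecomposables remain indecomposable without the grading.
Summands of gradable modules are gradable. The grading of an
indecomposable is unique up to shift and isomorphism. It follows that
the $S_{ji}$ and $P_j$ can be graded so that
$A_1\simeq\bigoplus_jS_j\otimes P_j$ as graded $A$-$A_1$-bimodules. Take
\[
Q=\prod_j\End_k(S_j)\subseteq\End_{A_1}(A_1)=A_1.
\]

\emph{Step 2: an isometry of charge zero.}
Choose $R$ with $Q\subseteq L_{0,R}\subseteq V^RV'^R$. Then
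$QV^R\subseteq V^R$ and $V'^RQ\subseteq V'^R$. So $W=V^RQ$ and
$W'=QV'^R$ are graded $Q$-bimodules, with $W'W\subseteq Q$ and
$1\in WW'$. The space $W^n$ contains all paths of length $Rn$, and it
lies in $L_{Rn,c}$ for a fixed $c$.

Choose homogeneous matrix units in $Q$, and one diagonal unit $\be_a$
in each block. Regard homogeneous bases of the spaces $\be_aW\be_b$ as
the edges of a finite graph. Since $1\in WW'$, each such edge has a
homogeneous left inverse in $\be_bW'\be_a$. In particular, products
along paths are nonzero. Together with matrix units on both sides,
these products span the $W^n$.

By Lemma~\ref{lem:positive}, no cycle has negative charge. Suppose that
all cycles had positive charge. The charges of paths of $F$ would then
tend to infinity with their length. By Lemma~\ref{lem:grading}(c), so
would the charges on $\fg(F)_d^{\le m}$ as $d\to\infty$, for each $m$.
This contradicts Theorem~\ref{thm:length}, because the nonzero symbols
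$(\gamma^j|\gamma)$ have charge zero. A cycle of charge zero now gives
a minimal idempotent $\be\in Q$ and elements
\[
\bs\in\be W^l\be,\qquad\bt\in\be W'^l\be,\qquad\bt\bs=\be,
\]
all of charge zero. Put $q_0=Rl$.

\emph{Step 3: the functional.}
For $z\in L_0$ and large $j$, we have $\bt^jz\bs^j\in\be Q\be=k\be$.
Write this element as $\omega_0(z)\be$; it does not depend on $j$. For
$b\in\cB_{\ge c}$ we have $\phi^{q_0}(b)\bs=\bs b$. So
$\omega(b)=\omega_0(\sigma^{q_0n}b)$, for large $n$, is a well-defined
$\sigma^{q_0}$-invariant functional on $\cB$. It vanishes in nonzero
charges. For $b\in\cB_{[0,jq_0]}$ and $b'\in\cB_{\ge c}$,
\[
\bt^j\,b\,\phi^{jq_0}(b')\,\bs^j=\omega_0(b)\,\be\,b',
\]
which proves (ii). Define $\cH=\cB/\{b:\omega(\cB b)=0\}$, and let
$\Omega$ be the class of $1$.

\emph{Step 4: positivity.}
Let $\xi=(w|w)$ with $w$ non-vacuum. Represent it by a grading of $L$
that commutes with the charge. Since $|w|h-\xi\ge0$,
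Lemma~\ref{lem:positive} shows that the $\xi$-weights of all $\bs^n$
are at most some constant $C$. Suppose that $b$ has $\xi$-weight
$-\lambda<0$ and that $\omega(b'b)\ne0$. Let $N$ be a large multiple of
$q_0$, and put $b_J=\prod_{i\in J}\sigma^{iN}b$ for
$J\subseteq\{1,\dots,j\}$. Define $b'_J$ similarly. For the full set
$J$, property (ii) gives $\omega(b_J'b_J)\ne0$. Hence $b_J\bs^n$ is a
nonzero element of $W^{ln}$ for large $n$. Its weights are at most
$C-j\lambda$. For large $j$ this contradicts Lemma~\ref{lem:positive}.
This proves (iii). The same argument for $h$ shows that $\cH$ has no
negative charges.

\emph{Step 5: charge zero.}
Suppose that the component of charge zero is larger than $k\Omega$.
There are then $b,b'$ of charge zero with $\omega(b)=\omega(b')=0$ and
$\omega(b'b)=1$. In the notation of Step 4,
$\omega(b'_{J'}b_J)=\delta_{J,J'}$. So for some $n=O(j)$ the elements
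$b_J\bs^n\in L_{nq_0,c}$ are $2^j$ independent vectors of charge zero.

An element $z\in L_{nq_0,c}$ is determined by the finitely many
combinations of paths $vz\beta$, where $v$ is a vertex and $|\beta|=c$.
Attach fixed short paths to make these the outputs of reduced symbols
with a fixed input. By Lemma~\ref{lem:grading}(c), we obtain a space of
dimension at least $2^j/C$ consisting of classes of bounded input
length, bounded charge and degree $O(j)$. By Theorem~\ref{thm:length},
it is contained in the span of the symbols of $E$ with the same three
properties. Their outputs have boundedly many non-vacuum edges, so
their number is polynomial in $j$. This is a contradiction.

Finally, let $\psi\ne0$ have highest charge $m$. By the definition of
$\cH$, some $b$ of charge $-m$ satisfies $b\psi=\Omega$. So $\cH$ is
simple. Also, $k\Omega$ is the joint kernel of the operators of
negative charge, so every endomorphism is scalar.
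\end{proof}

\subsection{Distant products and coinvariants}

Let $q$ be the least period of $\omega$. Define $\tau$ on $\cH$ by
$\tau(b\Omega)=\sigma^q(b)\Omega$, and put $\Lambda=k[\tau^{\pm1}]$. For
$\psi_i=b_i\Omega$, the \emph{distant product} is
\[
\tau^{n_1}\psi_1\star\dots\star\tau^{n_r}\psi_r
=\sigma^{qn_1}(b_1)\cdots\sigma^{qn_r}(b_r)\,\Omega
\qquad(n_1\ll\dots\ll n_r).
\]
It is independent of the choice of the $b_i$ once the gaps are large,
because the factors then commute. Identify $\cH_+$ with $\cH/k\Omega$,
and put $T_F=\cH_+/(\tau-1)\cH_+$. The same definitions apply to $\cK$.
There the distant product is superposition of configurations, and
$T_E$ has a basis indexed by their $\tau$-orbits.

\begin{lemma}\label{lem:free}
A nonzero direct summand of the $\Lambda$-module $\cH_+$ has nonzero
image in $T_F$. It is free of rank one if that image is
one-dimensional. If $\psi_1,\psi_2\in\cH_+$ are nonzero, then
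$\psi_1\star\tau^N\psi_2$ has nonzero image in $T_F$ for all large $N$.
\end{lemma}
\begin{proof}
For $c\in\cB$ with $\omega(c)=0$ and $\psi=b\Omega\in\cH_+$, put
\[
\langle c,\psi\rangle=\sum_n\omega\bigl(c\,\sigma^{qn}b\bigr)\tau^{-n}.
\]
The sum is finite by Proposition~\ref{prop:vac}(ii). These maps
$\cH_+\to\Lambda$ are $\Lambda$-linear and separate points. Since
$\Lambda$ is a principal ideal domain, every nonzero summand of $\cH_+$
splits off a copy of $\Lambda$. This gives the first two claims.

Choose $c_i$ with $f_i=\langle c_i,\psi_i\rangle\ne0$. The values at
$\tau=1$ of $\langle c_1\sigma^{q(N+j)}(c_2),\,\cdot\,\rangle$ are
functionals on $T_F$. For fixed $j$ and large $N$, their value on
$\psi_1\star\tau^N\psi_2$ is the coefficient of $\tau^{j}$ in
$f_1(\tau^{-1})f_2(\tau)$. One of these coefficients is nonzero.
\end{proof}

Define $\pi_F:\fg_0\to T_F$ by
$\pi_F(\bar b)=\sum_{j=0}^{q-1}\sigma^j(b)\Omega$. The functionals
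$\omega\sigma^j$, for $0\le j<q$, are distinct characters of the
subalgebra of charge zero. So there is $b_*\in\cB$ with
$b_*\Omega=\Omega$ and $\sigma^j(b_*)\Omega=0$ for $0<j<q$. Then
$\pi_F(\overline{bb_*})$ is the class of $b\Omega$, and $\pi_F$ is onto.

Let $g=\bar b\in\ker\pi_F$. Modify $\sum_{j<q}\sigma^jb$ by a scalar and
an element of $(\sigma^q-1)\cB$ to obtain $b_0$ with $b_0\Omega=0$. Then
$\sum_n\sigma^{qn}b_0$ is a well-defined operator on $\cH$, namely
\[
g(b'\Omega)=(g\cdot b')\Omega.
\]
It commutes with $\tau$ and obeys the Leibniz rule for distant
products. Also $\pi_F[g,y]=g\,\pi_F(y)$ for $y\in\fg_0$. Every class of
charge zero has a density of charge zero, so $\fh\subseteq\ker\pi_F$.
Each $\fh^{\le\ell}$ is diagonalizable on $\cH$.

Define $\pi_E:\fg_0\to T_E$ in the same way. By \eqref{eq:pad}, its
kernel is spanned by $\fh$ and the symbols of degree zero with
non-vacuum input. Let $x,x'$ be configurations in different
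$\tau$-orbits. A \emph{conversion} $x\to x'$ is a symbol
$(x'|_I\,|\,x|_I)\in\ker\pi_E$, where the interval $I$ contains both
cores with a large margin. It maps $x$ to $x'$, and it is an
eigenvector of $\fh^{\le\ell}$ for $\ell$ up to the margin. It kills any
given configuration outside the orbit of $x$ once the margin is large
enough. Margins will always be chosen large compared with the finitely
many configurations under discussion.

For large $\ell$, the $\fh^{\le\ell}$-weight of $x$ is shared only by
its $\tau$-orbit. Indeed, a configuration of the same weight contains
the core of $x$ and has the same charge. Consequently $T_E$ is a simple
module over $\ker\pi_E$.

\begin{proposition}\label{prop:kernel}
We have $\ker\pi_E=\ker\pi_F$. Hence $T_E$ and $T_F$ are isomorphic
modules over this subalgebra.
\end{proposition}
\begin{proof}
For points $x,x'\in X_E$ differing in finitely many places, let
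$\chi(w)$ be the number of occurrences of $w$ in $x$ minus the number in
$x'$, counted in a large window. Call the pair \emph{admissible} if,
for every $\ell$, the restriction of $\chi$ to $\fh^{\le\ell}$ is a
weight on $\cH_+$.

Suppose that a symbol is not killed by $\pi_F$. Pad it repeatedly on
both sides, each time keeping a term that is not killed. The limit is
an admissible pair that extends the symbol. By Lemma~\ref{lem:free},
every weight of $\fh^{\le\ell}$ on $\cH_+$ occurs in $T_F$. So every
such weight comes from an admissible pair.

We claim that $x'$ is vacuum for every admissible pair. Suppose
otherwise. Choose an interval $I$ containing the places where $x$ and
$x'$ differ, and also a non-vacuum edge of $x'$. At most $2|I|$ vacuum
subpaths of $x'$ of any given length meet $I$. By
Proposition~\ref{prop:vac}(iii), $\chi(w)\ge0$ for non-vacuum $w$.
Moreover, $\sum_{|w|=\ell}\chi(w)=0$. Hence
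$\sum_{|w|=\ell}|\chi(w)|\le4|I|$ for all $\ell$. Thus $\chi$ is an
integer-valued invariant signed measure on $X_E$, and so it is
supported on finitely many periodic orbits.

Each of these orbits has arbitrarily long subpaths that occur in $x$ or
$x'$ and meet $I$. It is therefore the left or the right tail of $x$.
The total mass is zero and the charge is positive. So there are exactly
two orbits: that of $o$, with negative mass, and that of another
periodic point $o_1$.

It follows that for every admissible pair there is a point $\tilde x$
whose non-vacuum subpaths are exactly the non-vacuum $w$ with
$\chi(w)>0$. This point is $x$ if $x'$ is vacuum, and it is periodic
otherwise.

Choose a marker $\nu$ of $E$ that does not occur in $o_1$. By
Lemma~\ref{lem:markers}(b), the class $(\nu|\nu)$ acts nontrivially on
$\cB$, and hence on the faithful module $\cH$. So there is a second
admissible pair, with functional $\chi'$, whose point $\tilde x$
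contains $\nu$. For large $\ell$, no subpath of $o_1$ of length
$\ell-1$ occurs in this $\tilde x$ or in $o$. A distant product of
eigenvectors shows that $\chi+\chi'$ is a weight of $\fh^{\le\ell}$ on
$\cH_+$. There is thus a point whose non-vacuum subpaths of length
$\ell$ are exactly those of $o_1$ and those of $\tilde x$. This is
impossible, because consecutive subpaths share $\ell-1$ edges. The
claim follows.

By the claim, $\pi_F$ kills every symbol with non-vacuum input. Hence
$\ker\pi_E\subseteq\ker\pi_F$, and $T_F$ is a quotient of the simple
module $T_E$. Since $\cB$ is simple and infinite-dimensional,
$\cH_+\ne0$. So $T_F\ne0$ by Lemma~\ref{lem:free}.
\end{proof}

\section{Comparison of the vacuum modules}\label{sec:compare}

Write $\fm$ for the common kernel and $T$ for the common quotient in
Proposition~\ref{prop:kernel}. By Lemma~\ref{lem:free}, every weight of
$\fh^{\le\ell}$ on $\cH_+$ is the weight of a configuration. For a
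configuration $x$ and large $\ell$, the corresponding weight space
$\cH[x]$ is free of rank one over $\Lambda$. It is independent of
$\ell$, since each such space is a summand of the preceding one.

A conversion $x\to x'$ maps $\cH[x]$ into $\cH[x']$. It kills any given
$\cH[x'']$ with $x''$ outside the orbit of $x$. Indeed, the resulting
weight would be negative on the core of $x$ with a suitable margin.

We shall also use the following observation.
\begin{equation}\label{eq:schur}
\parbox{0.84\textwidth}{A linear endomorphism of $\cK_+$ that commutes
with $\fh$ and with conversions is multiplication by an element of
$\Lambda$.}
\end{equation}
It preserves each $\Lambda x$. It commutes with $\tau$, which acts
there as a product of two conversions $x\to x'\to\tau x$. Conversions
then identify its multipliers on different orbits. The same holds for
the part of $\cK_+$ of charge at most $m$, when $m$ is large.

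\begin{proposition}\label{prop:identify}
After replacing $F$ by $F^\op$ if necessary, there is a linear
isomorphism $\cH\to\cK$ that sends $\Omega$ to $o$ and $\cH_+$ to
$\cK_+$. It commutes with $\tau$, with the action of $\fm$, and with
distant products of two vectors.
\end{proposition}
\begin{proof}
\emph{Step 1: a distant defect measures position.}
Fix a large $m$. Call a vector of $\cH_+$ or $\cK_+$ \emph{light} if its
charges are at most $m$. Choose configurations $\mu,\mu'$ in different
orbits, with the same charge, greater than $m$. Choose a generator $v$
of $\cH[\mu]$. Let $S^\pm$ be the product of two conversions
$\mu\to\mu'\to\tau^{\mp1}\mu$. Each of these conversions has negative
weight on the core of its input, so it kills all light vectors. Write
$S^\pm v=f_\pm(\tau)v$. Passing to $T$ gives $f_\pm(1)=1$.

For a nonzero light $\psi\in\cH_+$ and large $N$, let $Z_N(\psi)\in T$
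be the class of $\tau^{-N}v\star\psi$. It is nonzero by
Lemma~\ref{lem:free}, and
\[
S^\pm Z_N(\psi)=Z_N\bigl(f_\pm(\tau^{-1})\psi\bigr).
\]
Weights add under distant products. So, for any prescribed margin and
all large $N$, the class $Z_N(\psi)$ is a combination of configurations
that contain $\mu$ with that margin, together with a nonempty light
remainder. On such configurations, $S^+$ and $S^-$ move the copy of
$\mu$ by $p$ places to the left and to the right. Hence $f_+f_-=1$, and
$f_+=\tau^{-\kappa}$ for an integer $\kappa$. Thus $S^+Z_N=Z_{N+\kappa}$.
No nonzero finite combination is fixed by this motion, so
$\kappa\ne0$. Let $\varepsilon$ be the sign of $\kappa$.

Iterate the motion that increases $N$. The margin never fails, so the
copy of $\mu$ is moving away from the whole remainder. There is
therefore a unique light $\Psi\psi\in\cK_+$ with
\begin{equation}\label{eq:Psi}
Z_{|\kappa|N}(\psi)=\bigl[\tau^{-\varepsilon N}\mu\star\Psi\psi\bigr]
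\qquad(N\gg0).
\end{equation}
The map $\Psi$ is linear and injective. It commutes with $\fh$, and
$\Psi\tau^{|\kappa|}=\tau^\varepsilon\Psi$. It embeds $\cH[x]$, which
has rank $|\kappa|$ over $k[\tau^{\pm\kappa}]$, into $\Lambda x$. Hence
$|\kappa|=1$. Since $\Psi\psi$ is a finite sum of eigenvectors of
$\fh$, so is $\psi$. As $m$ is arbitrary, $\cH_+$ is the direct sum of
the spaces $\cH[x]$.

\emph{Step 2: equivariance up to a correction.}
Let $g\in\fm$, and suppose that $\psi$, $g\psi$ and $g\Psi\psi$ are
light modulo the vacuum lines. Apply $g$ to \eqref{eq:Psi}, using the
Leibniz rule on both sides. Retain the part that contains $\mu$ with a
large margin and has charge greater than that of $\mu$. Both conditions
are given by weights of $\fh$. From $gv$ and $g\mu$, only the
components in $\cH[\mu]$ and $\Lambda\mu$ contribute. We obtain
\begin{equation}\label{eq:Delta}
\Psi(g\psi)\equiv g\Psi\psi+\Delta_g(\tau)\Psi\psi\pmod{ko},
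\end{equation}
where $\Psi\Omega=o$, and $\Delta_g\in\Lambda$ is independent of $\psi$.
For a conversion those components vanish, so $\Delta_g=0$.

It follows that the nonzero ideal $\mathfrak a$ defined by
$\Psi\cH[x]=\mathfrak a x$ is the same for all light $x$. Divide $\Psi$
by a generator of $\mathfrak a$. The new map is a bijection on light
vectors and still satisfies \eqref{eq:Delta}. By \eqref{eq:schur}, the
maps for different $m$ differ by units of $\Lambda$ on their common
domain. In particular, $\varepsilon$ does not depend on $m$. Adjusting
by these units, we get a bijection $\cH\to\cK$ that satisfies
\eqref{eq:Delta} for all $g$ and all $\psi\in\cH_+$.

If $\varepsilon=-1$, replace $F$ by $F^\op$ using
Proposition~\ref{prop:reverse}. This reflects $\cB$ and inverts $\tau$
on $\cH$. We can now identify $\cH$ with $\cK$ as $\Lambda$-modules.
Write $\star_F$ and $\star_E$ for the two distant products.

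\emph{Step 3: distant products.}
Let $x_1,\dots,x_r$ be configurations in distinct orbits, with $r=2$ or
$3$. Consider
\[
\tau^{n_1}x_1\star_F\dots\star_F\tau^{n_r}x_r
\qquad(n_1\ll\dots\ll n_r).
\]
By its weight, this is a combination of configurations consisting of
one translate of each $x_i$, separated by large gaps. A product of two
conversions $x_i\to x'\to\tau^{\pm1}x_i$ changes $n_i$ by one. It also
moves the copy of $x_i$ in each of these configurations. The gaps stay
large when $n_1\to-\infty$ or $n_r\to\infty$, so the copies occur in the
order $1,\dots,r$. There is therefore a nonzero Laurent polynomial
$\Theta_r$, independent of the $n_i$, such that
\[
\tau^{n_1}x_1\star_F\dots\star_F\tau^{n_r}x_r
=\Theta_r(\tau_1,\dots,\tau_r)\,
\bigl(\tau^{n_1}x_1\star_E\dots\star_E\tau^{n_r}x_r\bigr).
\]
Here $\tau_i$ translates the $i$th factor.

Given any two configurations, choose $x_1,x_2$ outside their orbits and
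convert $x_1$ and then $x_2$ into them. This shows that the formula for
$r=2$ holds for all pairs, with one polynomial $\Theta=\Theta_2$. Now
compute $\Theta_3$ by making either one of the two gaps much larger
than the other. We get
\[
\Theta(\tau_1\tau_2,\tau_3)\,\Theta(\tau_1,\tau_2)
=\Theta(\tau_1,\tau_2\tau_3)\,\Theta(\tau_2,\tau_3).
\]
The highest exponent of $\tau_3$ on the right is twice the highest
exponent on the left, so both are zero. The same holds for the lowest
exponent, and symmetrically for $\tau_1$. Thus $\Theta$ is a constant.
Rescale the identification on $\cH_+$ to make $\Theta=1$.

\emph{Step 4: the correction vanishes.}
By \eqref{eq:Delta}, the difference between the two actions of $g$ on
$\cK_+$ has the form $\psi\mapsto\Delta_g(\tau)\psi+\lambda(\psi)o$ for
a linear functional $\lambda$. Both actions kill $o$ and obey the
Leibniz rule for the same distant product. Evaluating on a distant
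product of two configurations gives $\lambda=0$ and
$\Delta_g(\tau_1\tau_2)=\Delta_g(\tau_1)+\Delta_g(\tau_2)$. A Laurent
polynomial with this property is zero.
\end{proof}

\section{Locality and graded Morita equivalence}\label{sec:local}

By Proposition~\ref{prop:identify}, both $\cA$ and $\cB$ act faithfully
on $\cK$. The following result contains Theorem~\ref{thm:C}(b).

\begin{theorem}\label{thm:local}
The algebras $\cA$ and $\cB$ coincide as algebras of operators on
$\cK$, and their shifts coincide. There is $C$ such that
\[
\cA_{[m,n]}\subseteq\cB_{[m-C,n+C]},\qquad
\cB_{[m,n]}\subseteq\cA_{[m-C,n+C]}\qquad(m\le n).
\]
\end{theorem}
\begin{proof}
Fix a configuration $\mu$, and choose $b\in\cB$ with $bo=\mu$.

\emph{Step 1: $p\le q$.}
The class with density $b\,\sigma^{qN}(b)\,b_*$ has input length at
most $qN+C$ for $F$. Its image in $T$ spans the weight space of
$\mu\star\tau^N\mu$. The core of that configuration has length at least
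$pN$, so the input length for $E$ is at least $pN$.
Theorem~\ref{thm:length} gives $p\le q$.

\emph{Step 2: half-lines commute.}
Choose a matrix unit $c\in\cA$ with $c\mu=o$. Its input contains the
core of $\mu$, so $\sigma^n(c)\mu=0$ for $n\ne0$. Let $a\in\cA_{\le0}$
be a matrix unit with non-vacuum input, and put
\[
g_N=\overline{\sigma^{-pN}(c)\,a}\in\fm.
\]
A translate of this density acts nontrivially only where it meets two
non-vacuum edges at distance about $pN$. So, for fixed $\psi\in\cK$ and
large $N$,
\[
g_N\psi=0,\qquad g_N(\tau^{-N}\mu\star\psi)=a\psi.
\]
By Proposition~\ref{prop:identify},
$\tau^{-N}\mu\star\psi=\sigma^{-qN}(b)\psi$. Therefore
\begin{equation}\label{eq:limit}
a\psi=\bigl(g_N\cdot\sigma^{-qN}b\bigr)\psi\qquad(N\gg0).
\end{equation}
By Theorem~\ref{thm:length}, $g_N$ has a density in $\cB$ of length at
most $pN+C$. For large $N$, the constant is independent of $a$. Only
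translates meeting the support of $\sigma^{-qN}b$ contribute to
$g_N\cdot\sigma^{-qN}b$. Since $p\le q$, this operator lies in
$\cB_{\le C}$. By \eqref{eq:limit}, $a$ commutes with $\cB_{\ge C}$.

Let $b'\in\cB_{\ge C}$, and consider the matrix units on a long
interval $[-n,0]$. Each class of parallel paths contains a non-vacuum
path $\beta$ and at most one vacuum path $\beta_0$. The operator $b'$
commutes with every $e_{\alpha\beta}$, so it preserves the image of
every $e_{\alpha\alpha}$. These images form a direct sum decomposition
of $\cK$. So $b'$ also commutes with $e_{\beta_0\beta_0}$, and with
$e_{\beta\beta_0}$, which inverts $e_{\beta_0\beta}$ between two of
them. Thus $\cA_{\le0}$ commutes with $\cB_{\ge C}$.

The mirror argument shows that $\cA_{\ge0}$ commutes with
$\cB_{\le-C}$. Conjugating by powers of $\tau$, we find that
\begin{equation}\label{eq:commute}
[\cA_{\le pn},\cB_{\ge qn+C}]=0=[\cA_{\ge pn},\cB_{\le qn-C}]
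\qquad(n\in\ZZ).
\end{equation}
Lemma~\ref{lem:local}(c), applied to each algebra, gives $\cA=\cB$.

\emph{Step 3: the shifts agree.}
Let $\rho$ be the shift of $\cB$, viewed as an automorphism of $\cA$.
It commutes with $\fm$, and $\rho^q=\sigma^p$. In particular, it
preserves charges. We have $\omega(a)=\langle o|a|o\rangle$. The
functional $\omega\rho$ is multiplicative in charge zero. So on
diagonal operators it is evaluation at a point $x$, and
$\sigma^px=x$.

If $x$ were not vacuum, a long subpath $\beta$ of $x$ would have a
parallel path $\alpha$ of the same length and smaller charge. This
would give $1=\omega\rho(e_{\beta\alpha}e_{\alpha\beta})=0$. So $x$ is a
translate of $o$. Compressing any $a$ by a small cylinder around $x$
shows that $\omega\rho(a)=\langle x|a|x\rangle$. Hence
$\rho'=\rho\sigma^j$ preserves $\omega$ for some $j$.

The operator $ao\mapsto\rho'(a)o$ on $\cK$ is therefore well defined
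and implements $\rho'$. It commutes with $\fm$ and with distant
products. By \eqref{eq:schur}, it acts on $\cK_+$ as a unit
$\lambda\tau^i$, and distant products force $\lambda=1$. Thus $\rho$ is
a power of $\sigma$. Since $\rho^q=\sigma^p$ and $p\le q$, we conclude
that $\rho=\sigma$ and $p=q$. The inclusions now follow from
\eqref{eq:commute} and Lemma~\ref{lem:local}(c).
\end{proof}

\begin{proposition}\label{prop:morita}
In the situation of Theorem~\textup{\ref{thm:local}}, the algebras
$L(E)$ and $L(F)$ are graded Morita equivalent.
\end{proposition}
\begin{proof}
Put $L=L(E)$. Choose $n$ such that $\cN=\cB_{\ge n}$ lies in
$\cA_{\ge0}\subseteq L_0$. Then $\cN$ is a product of central simple
algebras $\cN_v$, indexed by the vertices of $F$. Let $P_v$ be their
identities.

Choose paths $\pi_u$ of a common length $m$ from one vertex of $E$ to
each vertex $u$ of $E$. The map
$z\mapsto\sigma^{-m}\bigl(\sum_{u,u'}\pi_uz\pi_{u'}^*\bigr)$ embeds
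$L_0$ in $\cA_{\ge-m}$ as an $\cA_{\ge0}$-bimodule. The latter algebra
lies in some $\cB_{\ge n'}$ with $n'\le n$. Moreover,
$P_v\cB_{\ge n'}P_v$ is a finite direct sum of copies of the simple
bimodule $\cN_v$. Hence
\[
P_vL_0P_v=Q_v\otimes\cN_v
\]
for a finite-dimensional algebra $Q_v$. Since $L_0$ is simple, $Q_v$ is
a matrix algebra. The commutant of $\cN$ in $L_0$ is $Q=\prod_vQ_v$.

The same applies to $\phi\cN=\cB_{\ge n+1}$. Its commutant
$Q'=\prod_vQ_v'$ contains $Q$, and $Q'_v$ has identity $\phi(P_v)$. Let
$a_{uv}$ be the number of edges from $u$ to $v$ in $F$. Then
$\phi(P_v)\cN_u\phi(P_v)\simeq M_{a_{uv}}(k)\otimes\phi\cN_v$, so
\[
P_uQ_v'P_u\simeq Q_u\otimes M_{a_{uv}}(k).
\]

Define $V,V'$ by \eqref{eq:VV} for this $\cN$. They contain the edges
and the ghost edges of $E$. So $V'V$ and $VV'$ are ideals of $Q$ and
$Q'$ that contain $1$. Thus $V$ is an invertible $Q'$-$Q$-bimodule,
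with $VP_v=\phi(P_v)V$. Choose a minimal idempotent $\be_v\in Q_v$ for
each $v$. Then $V\be_v$ is the simple $Q_v'$-module, and
$\dim\be_uV\be_v=a_{uv}$.

Choose bases of the spaces $\be_uV\be_v$ and the dual bases of the
spaces $\be_vV'\be_u$. Together with the $\be_v$, these satisfy the
defining relations of $L(F)$. Put $\be=\sum_v\be_v$. We obtain a graded
homomorphism $L(F)\to\be L\be$, which is injective because $L(F)$ is
simple. It is surjective because $Q,V,V'$ generate $L$ and $Q\be Q=Q$.
Finally, $\be$ is a full idempotent of $L_0$, so $\be L\be$ is graded
Morita equivalent to $L$.
\end{proof}

\section{The classification, examples and scope}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (ii) and (iii) are equivalent by \cite[Theorem~A]{BD} and
Williams' theorem. Conjugate edge shifts are related by splittings and
amalgamations. These give $k$-linear graded Morita equivalences
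\cite{Haz}, which preserve the graded Lie algebra $\HH^1$. Together
with Proposition~\ref{prop:reverse}, this shows that (ii) implies (i).

Assume (i). Since $\fg$ commutes with base change and (ii) does not
involve the field, we may assume that $k$ is algebraically closed.
Suppose first that both graphs are primitive. By
Theorem~\ref{thm:local} and Proposition~\ref{prop:morita}, $L(E)$ is
graded Morita equivalent to $L(F)$ or to $L(F^\op)$. Hence (ii) holds.

In general, let $\ell$ be the period of $E$. Let $E'$ be the graph of
paths of length $\ell$ on one cyclic class of vertices. It is primitive
and has more than one edge. The corner of $L(E)$ at that class is full,
and it is $L(E')$ with degrees multiplied by $\ell$. So $\fg(E)$ is
$\fg(E')$ with degrees multiplied by $\ell$. Since $\fg(E')_1\ne0$,
condition (i) forces $F$ to have the same period. It also gives
$\fg(E')\simeq\fg(F')$ as graded Lie algebras. Thus $X_{E'}$ is
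conjugate to $X_{F'}$ or to its inverse. The shifts $X_E$ and $X_F$ are
the towers of constant height $\ell$ over $X_{E'}$ and $X_{F'}$, and
(ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Delete sources. This preserves $\fg$ by \cite[Proposition~8.2]{Lop},
and it preserves the Morita class and $\det(I-tA_E)$. By
Theorem~\ref{thm:A}, $X_E$ is then conjugate to $X_F$ or to
$X_{F^\op}$. The polynomial $\det(I-tA)$ and the abstract group
$\operatorname{coker}(I-A)$ are invariant under conjugacy and under
transposition. By \cite[Theorem~1.25]{ALPS}, two purely infinite simple
Leavitt path algebras of finite graphs are Morita equivalent if these
groups are isomorphic and the numbers $\det(I-A)$ are equal.
\end{proof}

\begin{example}[Leavitt algebras]
For the bouquet of $n\ge2$ loops, every homogeneous component of
$\HH^1(L_k(1,n))$ has dimension $\aleph_0$ \cite[Section~12]{Lop}.
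Nevertheless, in characteristic zero these graded Lie algebras are
pairwise non-isomorphic. More precisely, a graph as in
Theorem~\ref{thm:A} has the same graded Lie algebra as the bouquet if
and only if its edge shift is conjugate to the full $n$-shift.
\end{example}

\begin{example}[Reversal]\label{ex:flip}
The primitive matrix
$\left(\begin{smallmatrix}19&5\\4&1\end{smallmatrix}\right)$ is not
shift equivalent to its transpose \cite[Example~7.4.19]{LM}. For its
graph $E$, the algebras $L_k(E)$ and $L_k(E^\op)$ are therefore not
graded Morita equivalent. Their graded Lie algebras of outer
derivations are isomorphic by Proposition~\ref{prop:reverse}.
\end{example}

\begin{remark}[Scope]
Some hypothesis on the graphs is necessary. The Laurent polynomial
algebra and the algebraic Toeplitz algebra have isomorphic graded Lie
algebras $\HH^1$ \cite[Section~12]{Lop}, and they are not Morita
equivalent.

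Two cases remain open here. The first is positive characteristic, since
Sections~\ref{sec:finite} and~\ref{sec:filtration} use divisibility at
infinitely many primes and ordered weights. The second is that of Lie
isomorphisms that ignore the grading. The size estimate in
Proposition~\ref{prop:nil} uses degree zero: a substitution that
changes length can enlarge the support at every position, not only at
the two ends. We do not claim that the ungraded Lie algebra determines
the Morita class.
\end{remark}

\end{document}
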